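\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Avoiding $2$-binomial squares and cubes by summing positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $2$-binomial square (resp.\ cube) consists of two (resp.\ three) consecutive non-empty blocks in which each word of length at most $2$ occurs equally often as a scattered subword. Rao, Rigo and Salimov proved that the fixed point of $0\mapsto012$, $1\mapsto02$, $2\mapsto1$ has no $2$-binomial square, and that the morphism $0\mapsto001$, $1\mapsto011$ preserves the absence of $2$-binomial cubes.

We give short proofs of both theorems by a single method: add up the positions of the letter $1$, and reduce the sum modulo $2$ or modulo $3$.
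\end{abstract}

\maketitle

\section{Introduction}

Thue showed that an infinite word needs only three letters to avoid {\em squares} $uu$, and only two to avoid {\em cubes} $uuu$, where $u$ is non-empty \cite{Thue1,Thue2}. If the blocks are merely required to be permutations of one another, one speaks of {\em abelian} squares and cubes, and one more letter is needed in each case. The optimal constructions are due to Ker\"anen \cite{Ker} for squares and to Dekking \cite{Dek} for cubes; see \cite{FP} for a survey.

Rigo and Salimov \cite{RS} introduced a family of relations lying between abelian equivalence and equality. We need only one of them. Write $\binom{u}{t}$ for the number of occurrences of $t$ as a subsequence of $u$, and $|u|_a=\binom{u}{a}$ when $a$ is a letter.

\begin{definition}
Words $u$ and $v$ are {\em $2$-binomially equivalent}, written $u\sim_2v$, if $\binom{u}{t}=\binom{v}{t}$ whenever $|t|\le2$. A non-empty word $uv$ with $u\sim_2v$ is a {\em $2$-binomial square}. A non-empty word $pqr$ with $p\sim_2q\sim_2r$ is a {\em $2$-binomial cube}.
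\end{definition}

\begin{example}
We have $0110\sim_2 1001$, since in both words each of $0$, $1$, $01$, $10$ occurs twice and each of $00$, $11$ occurs once. The positions of the $1$'s have the same sum, $2+3=1+4$. For the word $0101$, which is not equivalent to these two, the sum is $6$.
\end{example}

Rao, Rigo and Salimov \cite{RRS} proved that Thue's alphabet sizes suffice for these repetitions. More precisely, the fixed point of $g:0\mapsto012$, $1\mapsto02$, $2\mapsto1$ avoids $2$-binomial squares, and $h:0\mapsto001$, $1\mapsto011$ maps every binary word avoiding $2$-binomial cubes to another such word. Smaller alphabets are impossible, because every binary word of length $4$ contains a square and $000$ is a cube.

We reprove the first statement in Section~\ref{sec2} and the second in Section~\ref{sec3}. In both cases we consider the sum of the positions of the $1$'s in each block, {\em measured in the ambient word}. In a $2$-binomial repetition these sums form an arithmetic progression. One congruence then shows that the block length is divisible by $2$ (resp.\ $3$), and dividing the positions by $2$ (resp.\ $3$) leads to shorter blocks.

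\begin{remark}
The proofs in \cite{RRS}, the only earlier ones that we know, also proceed by descent and use congruences modulo $2$ and $3$. We owe this outline to them. Moreover, once the letter counts are fixed, their statistics $\binom{u}{01}-\binom{u}{12}$ and $\binom{u}{01}-\binom{u}{10}$ carry the same information as the sum of the positions of $1$ in $u$. The gain comes from using a common origin for all blocks, after which it no longer matters how the blocks cut the images of the letters. For squares, this removes the closure under reversal, the decoding of factors and the formulas for binomial coefficients of $g(u)$. For cubes, it removes the $6\times6$ matrix, the cyclic shifts and all case distinctions, and the two computational lemmas of \cite{RRS} are replaced by Lemma~\ref{lem:three} below.
\end{remark}

The letters of a word $w$ are numbered by consecutive integers, starting from $1$ unless we say otherwise. If $I$ is an interval of positions, $w[I]$ is the factor occupying $I$, and we set
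$$N_w(I)=\#\{k\in I: w_k=1\},\qquad S_w(I)=\sum_{k\in I,\ w_k=1}k.$$
We write $I+n$ for $\{k+n:k\in I\}$. The link between sums of positions and subwords of length $2$ is known from the study of Parikh matrices; see for instance \cite{Sal,Ric}. We use it in the following form, which holds for any origin of the numbering.

\begin{lemma}\label{lem:sum}
Let $I$ and $I+n$ be intervals of $n$ positions of a word $w$. If $w[I]\sim_2w[I+n]$, then
\begin{equation}\label{eq:sum}
N_w(I+n)=N_w(I)\quad\text{and}\quad S_w(I+n)-S_w(I)=n\,N_w(I).
\end{equation}
For words $w$ over $\{0,1\}$, the converse holds as well.
\end{lemma}

\begin{proof}
Put $u=w[I]$, $v=w[I+n]$ and $i=\min I$. A letter $1$ at position $k\in I$ is preceded by $k-i$ letters of $u$. Summing over these $k$, and doing the same for $v$, gives
$$S_w(I)=i\,|u|_1+\sum_a\binom{u}{a1},\qquad S_w(I+n)=(i+n)\,|v|_1+\sum_a\binom{v}{a1},$$
where $a$ runs over the alphabet. So \eqref{eq:sum} says exactly that $|u|_1=|v|_1$ and $\sum_a\binom{u}{a1}=\sum_a\binom{v}{a1}$, and both equalities follow from $u\sim_2v$.

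Over $\{0,1\}$, the numbers $n$ and $|u|_1$ determine $|u|_0$, $\binom{u}{00}$, $\binom{u}{11}$ and $\binom{u}{01}+\binom{u}{10}=|u|_0|u|_1$. The sum $\binom{u}{01}+\binom{u}{11}$ then determines $\binom{u}{01}$ and $\binom{u}{10}$. This proves the converse.
\end{proof}

\section{Avoiding $2$-binomial squares with three letters}\label{sec2}

The {\em ternary Thue--Morse word} is the fixed point
$$\mathbf{x}=x_1x_2x_3\cdots=012021012102012021020121\cdots$$
of $g:0\mapsto012$, $1\mapsto02$, $2\mapsto1$. We start by locating its $1$'s. The description is classical, as it amounts to saying that identifying $0$ with $2$ in $\mathbf{x}$ gives the period-doubling word. We include the proof.

\begin{lemma}\label{lem:ones}
The letters $0$ and $2$ alternate in $\mathbf{x}$, starting with $0$, when the $1$'s are ignored. The positions of the $1$'s are exactly the integers $2k$ such that $x_k\ne1$.
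\end{lemma}

\begin{proof}
We have $\mathbf{x}=g(x_1)g(x_2)\cdots$, and deleting the $1$'s from any $g(x_k)$ leaves $02$ or the empty word. This gives the first claim.

Let $p=x_1\cdots x_{k-1}$. The block $g(x_k)$ is preceded by $|g(p)|=2(k-1)+|p|_0-|p|_2$ letters. If $x_k=0$, then $|p|_0=|p|_2$, so the $1$ of $g(x_k)=012$ is at position $2k$. If $x_k=2$, then $|p|_0=|p|_2+1$, so $g(x_k)=1$ is again at position $2k$. If $x_k=1$, then $g(x_k)$ contains no $1$.
\end{proof}

\begin{theorem}[Rao, Rigo and Salimov]\label{thm:squares}
No factor of $\mathbf{x}$ is a $2$-binomial square.
\end{theorem}

\begin{proof}
Write $N$ and $S$ for $N_{\mathbf{x}}$ and $S_{\mathbf{x}}$. Suppose that $u=\mathbf{x}[I]$ and $v=\mathbf{x}[I+n]$ are $2$-binomially equivalent, where $|I|=n\ge1$, and let $d=|u|_1$. The number $|uv|_0-|uv|_2=2(|u|_0-|u|_2)$ lies in $\{-1,0,1\}$ by alternation, so it is zero. Hence $n-d=2|u|_0$ is even. Together with Lemma~\ref{lem:sum}, this gives
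\begin{equation}\label{eq:square}
N(I)=N(I+n)=d,\qquad S(I+n)-S(I)=nd,\qquad d\equiv n\pmod 2.
\end{equation}
We show that no interval $I$ of $n\ge1$ positions satisfies \eqref{eq:square}, whatever the value of $d$. Take a counterexample with $n$ minimal.

All the $1$'s of $\mathbf{x}$ are at even positions, so $nd=S(I+n)-S(I)$ is even. Since $d\equiv n\pmod2$, both $n$ and $d$ are even. Write $n=2m$. Then $J=\{k:2k\in I\}$ is an interval of $m$ positions, and $J+m=\{k:2k\in I+n\}$. By Lemma~\ref{lem:ones}, halving the positions of the $1$'s in $I$ gives exactly the positions in $J$ that do not carry a $1$. Thus
$$N(J)=m-N(I),\qquad S(J)=\sum_{k\in J}k-\tfrac12S(I),$$
and the same relations hold between $J+m$ and $I+n$. Therefore
$$N(J)=N(J+m)=m-d,\qquad S(J+m)-S(J)=m^2-\tfrac12nd=m(m-d).$$
Finally, $m-d\equiv m\pmod2$ because $d$ is even. So $J$ satisfies \eqref{eq:square} with $(m,m-d)$ in place of $(n,d)$, and $1\le m<n$. This contradicts the minimality of $n$.
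\end{proof}

\begin{remark}
The parity condition is all that the descent retains of the difference between $0$ and $2$, and it cannot be dropped: the factor $x_3x_4=20$ satisfies the rest of \eqref{eq:square} with $n=1$ and $d=0$.
\end{remark}

\section{Avoiding $2$-binomial cubes with two letters}\label{sec3}

The morphism $h:0\mapsto001$, $1\mapsto011$ can be written as $h(a)=0a1$. This is the familiar Toeplitz description of its fixed point, also known as Stewart's choral sequence \cite{CK,FS}. Let $w=w_1w_2\cdots$ be a finite or infinite word over $\{0,1\}$. We number the letters of $y=h(w)$ {\em starting from $2$}, so that for every position $k$ of $w$,
\begin{equation}\label{eq:toeplitz}
y_{3k-1}=0,\qquad y_{3k}=w_k,\qquad y_{3k+1}=1.
\end{equation}

\begin{lemma}\label{lem:three}
If $y[I]\sim_2y[I+n]\sim_2y[I+2n]$, where $|I|=n$, then $3$ divides $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sum}, the integers $S_y(I)$, $S_y(I+n)$, $S_y(I+2n)$ form an arithmetic progression, so their sum is divisible by $3$. This sum adds up the positions of the $1$'s among $3n$ consecutive positions. By \eqref{eq:toeplitz}, its terms are the $n$ positions congruent to $1$ modulo $3$, together with some multiples of $3$. It is therefore congruent to $n$ modulo $3$.
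\end{proof}

\begin{theorem}[Rao, Rigo and Salimov]\label{thm:cubes}
If a word $w$ over $\{0,1\}$ contains no $2$-binomial cube, then neither does $h(w)$.
\end{theorem}

\begin{proof}
Suppose that $y[I]\sim_2y[I+n]\sim_2y[I+2n]$ with $|I|=n\ge1$, and let $d=N_y(I)$. By Lemma~\ref{lem:three} we can write $n=3m$. Then $J=\{k:3k\in I\}$ is an interval of $m$ positions of $w$, and $J+jm=\{k:3k\in I+jn\}$ for $j=0,1,2$. Let $T$ be the sum of the $m$ elements of $I$ that are congruent to $1$ modulo $3$. For $j=0,1,2$, the relations \eqref{eq:toeplitz} give
$$N_y(I+jn)=m+N_w(J+jm),\qquad S_y(I+jn)=T+jnm+3S_w(J+jm).$$
By Lemma~\ref{lem:sum}, $N_y(I+jn)=d$ and $S_y(I+jn)=S_y(I)+jnd$. Hence
$$N_w(J+jm)=d-m,\qquad S_w(J+jm)-S_w(J)=\tfrac13(jnd-jnm)=jm(d-m).$$
The converse part of Lemma~\ref{lem:sum} now yields $w[J]\sim_2w[J+m]\sim_2w[J+2m]$. So $w$ contains a $2$-binomial cube.
\end{proof}

\begin{corollary}
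No factor of the fixed point $\mathbf{z}=h^\omega(0)=001001011\cdots$ is a $2$-binomial cube.
\end{corollary}

\begin{proof}
Each factor of $\mathbf{z}$ occurs in some $h^j(0)$. These words contain no $2$-binomial cube, by Theorem~\ref{thm:cubes} and induction on $j$.
\end{proof}

\end{document}
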